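\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\def\R{\mathbb R} \def\E{\mathbb E} \def\II{\mathbb I} \def\G{\mathcal G}
\def\Ric{\mathrm{Ric}} \def\Hess{\mathrm{Hess}} \def\Ent{\mathrm{Ent}}
\def\e{\mathrm e} \def\dd{\mathrm d} \def\vv{\varepsilon} \def\si{\sigma}
\def\nn{\nabla} \def\pp{\partial} \def\<{\langle} \def\>{\rangle}

\title{\bf Harnack Inequalities with Power\\ for the Second Fundamental Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P_t$ be the Neumann semigroup of $L=\Delta+Z$ on a compact manifold with boundary, where $Z$ is a $C^1$ vector field. We prove that any pair of constant lower bounds for the curvature of $L$ and for the second fundamental form $\II$ is equivalent to a Harnack inequality with power. Every power $p>1$ is allowed, and the boundary need not be convex. Moreover, for $\si\ge0$ the bound $\II\ge-\si$ holds if and only if, for small $t$,
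$$(P_tf(x))^p\le P_tf^p(y)\exp\Big[\frac{p\,\rho(x,y)^2}{4(p-1)t}\Big(1+\frac{8\si\sqrt t}{3\sqrt\pi}+O(t)\Big)\Big]$$
uniformly in $p,x,y$ and $f\ge 0$. Both results come from a sharp pointwise estimate of the Fisher information.
\end{abstract}

\section{Introduction}

In this paper we characterize lower bounds of the curvature and of the second fundamental form by Harnack inequalities with power. We first recall the convex case, which is our model.

Throughout, $M$ is a compact connected $d$-dimensional Riemannian manifold with smooth non-empty boundary, distance $\rho$ and inward unit normal $N$. We put $\II(X,Y)=-\<\nn_XN,Y\>$ for $X,Y\in T\pp M$. Given a $C^1$ vector field $Z$, let $X_t$ be the reflecting diffusion generated by $L=\Delta+Z$, let $l_t$ be its local time on $\pp M$, and let $P_t$ be its semigroup. We write $\Ent_t(f)=P_t(f\log f)-(P_tf)\log P_tf$. The condition under study is
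\begin{equation}\label{C}
\Ric-\nn Z\ge-K\ \text{ on }M,\qquad \II\ge-\si\ \text{ on }\pp M.
\end{equation}
If $\pp M$ is convex, the curvature bound in \eqref{C} is equivalent to each of the following inequalities, with $\kappa(t)=\e^{2Kt}$ and $\tau(t)=\int_0^t\kappa(s)^{-1}\dd s$ (see \cite{W97,W04,Book}):
\begin{enumerate}
\item[(i)] $\dfrac{|\nn P_tf|^2}{P_tf}\le\kappa(t)\,P_t\dfrac{|\nn f|^2}{f}$, \quad $t>0,\ 0<f\in C^1(M)$;
\item[(ii)] $\tau(t)\,|\nn P_tf|^2\le (P_tf)\,\Ent_t(f)$, \quad $t>0,\ 0<f\in C^1(M)$;
\item[(iii)] $(P_tf(x))^p\le P_tf^p(y)\exp\Big[\dfrac{p\,\rho(x,y)^2}{4(p-1)\tau(t)}\Big]$, \quad $t>0,\ x,y\in M,\ f\in\mathcal B_b^+$.
\end{enumerate}
Here $p>1$, and $\mathcal B_b^+$ is the set of bounded non-negative measurable functions.

For a general boundary, Hsu \cite{Hsu} showed that \eqref{C} implies
\begin{equation}\label{Hsu}
|\nn P_tf|\le\E\big[|\nn f|(X_t)\,\e^{Kt+\si l_t}\big].
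\end{equation}
F.-Y. Wang \cite[Theorem 1.1]{W10} proved that \eqref{C} is equivalent to \eqref{Hsu}, to the estimate
\begin{equation}\label{L2}
|\nn P_tf|^2\le\varphi_t\,P_t|\nn f|^2,\qquad \varphi_t(x):=\e^{2Kt}\,\E^x\e^{2\si l_t},
\end{equation}
and to four inequalities of Poincar\'e and log-Sobolev type. He left open the problem of finding an equivalent Harnack inequality. The obstacle is visible in his version of (ii), where $P_tf$ is replaced by a multiple of $\E[f(X_t)\int_0^t\e^{2\si l_s-2Ks}\dd s]$. For $\si>0$ this weight is unbounded, and it is correlated with $f(X_t)$.

The closest later results are the following. Wang \cite[Section 5]{W10b} found a log-Harnack inequality equivalent to \eqref{C}, which settles the limiting case $p=\infty$. Inequalities with finite powers were obtained by a conformal change of metric in \cite{W11} and by Cheng, Thalmaier and Thompson \cite[Section 2.2]{CTT}. In \cite{CTT} the power must exceed a threshold depending on the conformal factor, and as $t\to0$ the exponent is asymptotically at least $\frac{\sqrt p}{\sqrt p-1}\frac{\rho^2}{4t}$. The leading term $\frac p{p-1}\frac{\rho^2}{4t}$ of (iii) is thus lost, whereas $K$ and $\si$ are encoded in terms of lower order. Sturm \cite{St} proved, for $Z=0$ and $\si\ge0$, that $\II\ge-\si$ is equivalent to \eqref{L2} with $\exp[4\si\sqrt{t/\pi}+O(t)]$ in place of $\varphi_t$. From this, Casteras, Flaim and Monsaingeon \cite{CFM} deduced (i) integrated over $M$, with the same coefficient.

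Our first theorem adds to Wang's list a Harnack inequality for every power. Let $\varphi_s(x,y)$ be the maximum of $\varphi_s$ over all minimal curves from $x$ to $y$.

\begin{thm}\label{T1}
For any $K,\si\in\R$ the following statements are equivalent.
\begin{enumerate}
\item[$(1)$] Condition \eqref{C} holds.
\item[$(2)$] There is $C\ge0$ such that for $t\in(0,1]$ and $0<f\in C^1(M)$,
\begin{equation}\label{F}
\frac{|\nn P_tf|^2}{P_tf}\le\varphi_t\,\Big(1+C\min\big\{\sqrt t,\ t|\nn\log P_tf|\big\}\Big)P_t\frac{|\nn f|^2}f.
\end{equation}
\item[$(3)$] There is $C\ge0$ such that for all $p>1$, $t\in(0,1]$, $x,y\in M$ and $f\in\mathcal B_b^+$,
\begin{equation}\label{H}
(P_tf(x))^p\le P_tf^p(y)\exp\bigg[\frac{p\,\rho(x,y)^2}{4(p-1)}\cdot\frac{1+C\min\{\sqrt t,\ \frac{\rho(x,y)}{p-1}\}}{\int_0^t\varphi_s(x,y)^{-1}\dd s}\bigg].
\end{equation}
\item[$(4)$] Statement $(3)$ holds for one fixed $p>1$.
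\end{enumerate}
\end{thm}

For $t\le1$, the linearization of \eqref{F} at $f=1$ is \eqref{L2}. Applying \eqref{H} to $f^{1/p}$ and letting $p\to\infty$ gives the log-Harnack inequality of \cite{W10b} with no loss in the constant. One cannot always take $C=0$ in \eqref{H}; see Example \ref{E}.

The second theorem removes the local time altogether. It shows that (i)--(iii) keep their form on a non-convex manifold, with Sturm's coefficient.

\begin{thm}\label{T2}
Let $\si\ge0$. For $C\ge0$ put
\begin{equation}\label{kappa}
\kappa(t)=\exp\big[4\si\sqrt{t/\pi}+Ct\big],\qquad\tau(t)=\int_0^t\kappa(s)^{-1}\dd s.
\end{equation}
Then the following statements are equivalent.
\begin{enumerate}
\item[$(1)$] $\II\ge-\si$ on $\pp M$.
\item[$(2)$] {\rm(i)} holds for some $C$.
\item[$(3)$] {\rm(ii)} holds for some $C$.
\item[$(4)$] There is $C$ such that {\rm(iii)} holds for all $p>1$.
\item[$(5)$] {\rm(iii)} holds for some $C$ and some $p>1$.
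\end{enumerate}
\end{thm}

Since this is an equivalence, the coefficient of $\sqrt t$ is optimal in all three inequalities. In both theorems $C$ depends on $M$ and $\|Z\|_{C^1}$, and not only on $K$ and $\si$.

Section 2 contains the proofs of (i) and \eqref{F}. We do not estimate the correlation between $l_t$ and $X_t$. Instead we treat $|\nn\log P_tf|\gtrsim t^{-3/4}$ by applying a Li--Yau inequality in both variables of the heat kernel, and we treat smaller gradients by an explicit subsolution. The two theorems are deduced in Section 3. Section 4 discusses the log-Sobolev inequality, in which the weight cannot be replaced by its mean.

\section{Gradient estimates}

We prove the following two results.

\begin{thm}\label{G1}
If $\II\ge-\si$ with $\si\ge0$, then {\rm(i)} holds with $\kappa$ as in \eqref{kappa}, for some $C$.
\end{thm}

\begin{thm}\label{G2}
Condition \eqref{C} implies \eqref{F} for some $C$.
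\end{thm}

Let $r$ be the distance to $\pp M$. It is smooth on a collar $\{r\le r_0\}$, where we put $N=\nn r$. Unless stated otherwise, constants depend only on $M$, on $\si$, and on upper bounds for $|K|$ and $\|Z\|_{C^1}$. The value of $c$ may change from line to line. For $t\in(0,1]$ we shall use two standard facts.
\begin{enumerate}
\item[(I)] $|\log\E\e^{\lambda l_t}|\le c(\lambda)\sqrt t$ on $M$ for each $\lambda\in\R$. In particular $|\log\varphi_t|\le c\sqrt t$.
\item[(II)] $\|\nn P_tg\|_\infty\le c\min\{\|\nn g\|_\infty,\ t^{-1/2}\|g\|_\infty\}$.
\end{enumerate}
For (I), apply It\^o's formula to $\sqrt t\,\eta(r/\sqrt t)$, where $\eta$ is supported in $[0,r_0)$ and $\eta'(0)=1$. This bounds $l_t$ by $c\sqrt t$ plus a martingale with quadratic variation at most $ct$. Fact (II) follows from (I) and \cite[Theorem 1.1 (2), (7)]{W10}.

When deriving inequalities from \eqref{C} we may assume that $Z$ is smooth. Indeed, let smooth fields $Z_n$ converge to $Z$ in $C^1$. They satisfy \eqref{C} with constants $K_n\to K$. The corresponding functions $P_tf$ converge in $C^1(M)$ for $t>0$, by Duhamel's formula and (II), and the functions $\varphi_t$ converge uniformly, by Girsanov's theorem. We may also replace $f$ by $P_\delta f$ and let $\delta\to0$, since $|\nn P_\delta f|\le|\nn f|+o(1)$ uniformly by \eqref{Hsu}. So we assume that $u(t,x)=P_tf(x)$ is positive and smooth on $[0,\infty)\times M$. Put
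$$\xi=\nn\log u,\quad A=\Hess_{\log u},\quad D=\pp_t\log u,\quad I=\frac1u\,P_t\frac{|\nn f|^2}f.$$
Then (i) reads $|\xi|^2\le\kappa I$.

Let $\G=\Delta+\nn_{Z+2\xi}-\pp_t$, where $\Delta$ acts on tensors as the rough Laplacian. Both $D$ and $I$ are quotients by $u$ of solutions of the Neumann problem, so
$$\G D=\G I=0,\qquad ND|_{\pp M}=NI|_{\pp M}=0\qquad(t>0).$$
Differentiating $D=L\log u+|\xi|^2$ gives $\G\xi=\Ric(\xi)-(\nn Z)^*\xi$. Hence
\begin{equation}\label{B}
|\G\xi|\le(\|\Ric\|_\infty+|\nn Z|)|\xi|,\qquad\G|\xi|^2=2|A|^2+2(\Ric-\nn Z)(\xi,\xi).
\end{equation}
On the collar let $q=\<\xi,N\>$ and $A'=\Pi A$, where $\Pi$ is the projection onto $N^\perp$. Then $|A|^2=|A'|^2+|AN|^2$. As $A$ is symmetric, in an orthonormal frame containing $N$ every entry of $A$ except $A(N,N)$ is bounded by $|A'|$. We have $\nn q=AN+\Hess_r\,\xi$ and
$$\G q=\<\G\xi,N\>+\<\xi,\Delta N+\nn_ZN\>+2\Hess_r(\xi,\xi)+2\<A,\Hess_r\>.$$
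Since $\Hess_r(N,\cdot)=0$, it follows that
\begin{equation}\label{Q}
\G q^2=2|AN|^2+4q\,\Hess_r(\xi,\xi)+2q\<\G\xi,N\>+O(|\xi||A'|+|\xi|^2),
\end{equation}
where the implied constant depends only on $M$ and $\|Z\|_\infty$. The Neumann condition gives
\begin{equation}\label{N}
q=0,\qquad N|\xi|^2=2\II(\xi,\xi)=-2\Hess_r(\xi,\xi)\qquad\text{on }\pp M.
\end{equation}

We use the maximum principle in the following form.
\begin{enumerate}
\item[(MP)] Let $F$ attain its maximum over $[0,T]\times M$ at $z=(t,x)$ with $t>0$. Let $F_*$ be smooth near $z$, with $F_*\le F$ and $F_*(z)=F(z)$. If $x\in\pp M$, assume also that $NF_*(z)\ge0$. Then $\G F_*(z)\le0$.
\end{enumerate}
Indeed, $\nn F_*(z)=0$ even if $x\in\pp M$. Hence $\Hess_{F_*}(z)\le0$, while $\pp_tF_*(z)\ge0$.

The first lemma is an inequality of Li--Yau type \cite{LY}. Weights adapted to a non-convex boundary go back to \cite{Chen,JW}, and an auxiliary factor absorbing an integrable curvature term is used in \cite{RO}. We need the remainder $\vv^{-2}$, which we obtain by applying the boundary weight only where $\xi$ is almost tangential.

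\begin{lem}\label{LY}
There are $c>0$ and $\vv_0\in(0,1]$, depending only on $M$ and on a bound for $\|Z\|_\infty+\|\nn Z\|_{L^{2d}}$, such that every positive solution $u$ of the Neumann problem on $(0,\infty)\times M$ satisfies
$$|\xi|^2\le(1+\vv)D+c(\vv^{-2}+t^{-1}),\qquad 0<\vv\le\vv_0.$$
\end{lem}

\begin{proof}
By a shift of time we may assume that $u$ is smooth up to $t=0$. Choose a smooth function $w$ with $|\nn Z|\le w\le|\nn Z|+1$. Let $P^0_s$ be the Neumann semigroup of $\Delta$, and put $v=4\int_0^\infty\e^{-s/\vv^2}P_s^0w\,\dd s$. Then $\vv^{-2}v-\Delta v=4w$ and $Nv=0$. The bounds
$$\|P^0_s\|_{L^{2d}\to L^\infty}\le c(s\wedge1)^{-1/4},\qquad\|\nn P^0_s\|_{L^{2d}\to L^\infty}\le c(s\wedge1)^{-3/4}$$
give $0\le v\le c\vv^{3/2}$ and $|\nn v|\le c\sqrt\vv$. So for small $\vv$ the function $j=1+\vv/4-v$ satisfies
$$1\le j\le1+\vv/4,\qquad Nj|_{\pp M}=0,\qquad\G j\ge4w-c/\vv-c\sqrt\vv\,|\xi|.$$
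Next fix a smooth $\eta:[0,\infty)\to[0,\frac14]$, supported in $[0,r_0)$, with $\eta(0)=0$ and $\eta'(0)=4\|\II\|_\infty$. Put $h=\vv\eta(r/\vv)$. Then $|\nn h|\le c$ and $|\G h|\le c/\vv+c|q|$. Define
$$J=j|\xi|^2+\big(h|\xi|^2-\tfrac12q^2\big)^+,\qquad F=t\{J-(1+\vv)D\},$$
the positive part being zero outside the collar. Note that $|\xi|^2\le J\le(1+\vv/2)|\xi|^2$.

Suppose that $F$ has a positive maximum over $[0,T]\times M$, attained at $z=(t,x)$. If $r(x)<r_0$ and $q^2\le2h|\xi|^2$ at $z$, let $J_*=(j+h)|\xi|^2-q^2/2$; in this case $|q|\le\sqrt\vv|\xi|$ at $z$. Otherwise let $J_*=j|\xi|^2$. Boundary points fall under the first case, and there $NJ_*\ge0$ by \eqref{N}. In both cases $J_*\le J$ near $z$, with equality at $z$.

The terms of $\G J_*$ which contain $\G\xi$ are at least $-(4w+c)|\xi|^2$, and $4w|\xi|^2$ is supplied by $\G j$. So \eqref{B}, \eqref{Q} and (MP) give, at $z$,
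\begin{equation}\label{LY1}
\frac F{t^2}\ge\G J_*\ge\frac12|A|^2-\frac c\vv|\xi|^2-c\sqrt\vv\,|\xi|^3.
\end{equation}
Let $Y=|\xi|^2-D=-\operatorname{tr}A-\<Z,\xi\>$. Then $Y^2\le2d|A|^2+c|\xi|^2$ and $(1+\vv)Y\ge\vv|\xi|^2/2+F/t$. Thus $Y>0$, $|\xi|^2\le4Y/\vv$ and $F\le2tY$ at $z$. Now \eqref{LY1} yields
$$Y^2\le c\,(t^{-1}Y+\vv^{-2}Y+\vv^{-1}Y^{3/2}).$$
Hence $Y\le c(\vv^{-2}+t^{-1})$ and $\max F\le c(T\vv^{-2}+1)$. Evaluating $F$ at time $T$ proves the lemma.
\end{proof}

\begin{lem}\label{Dual}
There is $c_1>0$ such that
\begin{equation}\label{R}
|\xi|^2\le(1+\vv)I+c_1(\vv^{-2}+t^{-1}),\qquad t>0,\ \ 0<\vv\le1.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu=\e^V\dd x$ be the invariant probability measure. Its density solves $\Delta\e^V=\operatorname{div}(\e^VZ)$, with $N\e^V=\<Z,N\>\e^V$ on $\pp M$. The global $W^{2,2d}$ estimate and the Harnack inequality for this elliptic problem show that $\|V\|_{W^{2,2d}}\le c$, and so $\|\nn V\|_\infty\le c$.

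The field $Z_0=Z-\nn V$ is tangent to $\pp M$ and divergence-free with respect to $\mu$. Hence the density $k_t$ of $P_t(x,\cdot)$ with respect to $\mu$ is a positive solution of the Neumann problem for $L^*=\Delta+\nn V-Z_0$. Lemma \ref{LY} applies to both $L$ and $L^*$, with common constants $c$ and $\vv_0$.

Fix $(t,x)$ and $\vv\le\vv_0$, and consider the probability measure $\nu=fk_t\,\mu/u(t,x)$. At $(t,x)$ we have $I=\nu(|\nn\log f|^2)$ and $D=\nu(\pp_t\log k_t)$. Put $B=c(\vv^{-2}+t^{-1})$ and $W=(1+\vv)D+B$. The two Li--Yau inequalities give
$$|\xi|^2\le W,\qquad\nu(|\nn\log k_t|^2)\le W.$$
On the other hand, integration by parts shows that
$$D=\frac1u\int_MfL^*k_t\,\dd\mu=\nu\big(\<\nn\log f,\ Z_0-\nn\log k_t\>\big)\le\sqrt I\,\big(c+\sqrt W\big).$$
Therefore
$$W\le B+\tfrac12W+\tfrac12(1+\vv)^2I+\tfrac12\vv I+c/\vv,$$
and so $|\xi|^2\le(1+4\vv)I+c(\vv^{-2}+t^{-1})$. It remains to replace $\vv$ by $\min\{\vv/4,\vv_0\}$.
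\end{proof}

\begin{proof}[Proof of Theorem \ref{G1}]
For $\si=0$ the assertion follows from \eqref{Hsu} and the Schwarz inequality, so let $\si>0$. By the semigroup property it suffices to consider $t\le t_0$ for some small $t_0\in(0,1]$, and then to enlarge $C$. Write $\ell(t)=2\sqrt{t/\pi}$, so that $\ell'=1/\sqrt{\pi t}$ and $\kappa=\e^{2\si\ell+Ct}$.

\smallskip
(a) \emph{Large gradients.} Let $\Lambda_0=c_1(1+\si^{-2})/\si$. If $|\xi|^2\ge\Lambda_0t^{-3/2}$, then \eqref{R} with $\vv=\si\sqrt t$ gives
$$|\xi|^2\le\frac{1+\si\sqrt t}{1-\si\sqrt t}\,I\le\e^{2\si\ell}I$$
for small $t$, because $2<4/\sqrt\pi$.

\smallskip
(b) \emph{The test function.} Put $\Lambda=\max\{4c_1,5^{10}\Lambda_0\}$. Regard $M$ as a domain in a closed Riemannian manifold $\tilde M$, and $r$ as the signed distance to $\pp M$. Let $S_0$ be the tensor obtained near $\pp M$ from $\Hess_r|_{\pp M}$ by parallel transport along normal geodesics. Then $S_0\le\si$, $S_0(N,\cdot)=0$ and $|S_0-\Hess_r|\le c_0|r|$. Choose $r_1\in(0,r_0)$ so small that $S_0$ is defined on $\{|r|\le r_1\}$ and
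\begin{equation}\label{r1}
c_0r_1\le\frac\si4,\qquad8c_0r_1\sqrt{\si\Lambda}\le\frac\si{2\sqrt\pi}.
\end{equation}
Let $S=\chi(r)S_0$, where $\chi\in C_0^\infty((-r_1,r_1);[0,1])$ and $\chi(0)=1$. Then $S\le\si$ on $\tilde M$, and $S(N,\cdot)=(\nn_NS)(N,\cdot)=0$. Put $\Sigma=S(\xi,\xi)$.

Along a unit speed geodesic $\gamma:\R\to\tilde M$, the function $g=\si-S(\dot\gamma,\dot\gamma)$ is non-negative and satisfies $|g''|\le c$. Thus $|g'|^2\le2cg$, which gives
\begin{equation}\label{Gl}
|(\nn_\xi S)(\xi,\xi)|\le c\,|\xi|^2\big(\si|\xi|^2-\Sigma\big)^{1/2}.
\end{equation}
Next let $\psi(t,r)=\int_0^r\operatorname{erfc}(s/(2\sqrt t))\,\dd s$ for $t>0$, and $\psi(0,r)=0$. Then
\begin{equation}\label{psi}
0\le\psi\le\ell,\qquad0<\psi_r\le1=\psi_r(t,0),\qquad\pp_t\psi=\psi_{rr}+\ell',
\end{equation}
and $\psi_r\le1/2$ for $r\ge2\sqrt t$. With $q^-=\max\{-q,0\}$, define
$$J=|\xi|^2+\big(2\psi\Sigma-(q^-)^2\big)^+,$$
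the positive part being zero outside the collar. This function is continuous, and $|\xi|^2\le J\le\e^{2\si\ell}|\xi|^2$.

The term $2\psi\Sigma$ corrects the boundary condition \eqref{N}. Its derivative along $\xi$ has the wrong sign when $\xi$ points towards $\pp M$. We shall see that $-(q^-)^2$ compensates for this, because a concave boundary bends away from geodesics.

\smallskip
(c) \emph{The differential inequality.} Let $z=(t,x)$ satisfy $0<t\le t_0$ and $0<|\xi|^2\le\Lambda t^{-3/2}$. We claim that, if $t_0$ is small, there is a smooth function $J_*\le J$ near $z$ such that $J_*(z)=J(z)$, $NJ_*(z)\ge0$ if $x\in\pp M$, and
\begin{equation}\label{Key}
\G J_*\ge\frac{|\nn J_*|^2}{10J_*}-(2\si\ell'+c_2)J_*\qquad\text{at }z.
\end{equation}

Suppose first that $\Sigma\le0$ or $(q^-)^2>2\psi\Sigma$ at $z$. Take $J_*=|\xi|^2$. Then \eqref{Key} follows from \eqref{B}. If $x\in\pp M$, we must have $\Sigma\le0$, so $NJ_*=-2\Sigma\ge0$.

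Suppose now that $\Sigma>0$ and $(q^-)^2\le2\psi\Sigma$ at $z$. In particular $r(x)<r_1$. Take
$$J_*=|\xi|^2+2\psi\Sigma-q^2,\quad a=|A'|\qquad\text{if }q(z)\le0,$$
$$J_*=|\xi|^2+2\psi\Sigma,\quad a=|A|\qquad\text{if }q(z)>0.$$
If $x\in\pp M$, then $NJ_*=0$ by \eqref{N} and \eqref{psi}. Since $S$ and $\nn_NS$ vanish on $N$, the entry $A(N,N)$ occurs neither in $\nn\Sigma$ nor in $\G\Sigma$. Thus
$$|\nn\Sigma|\le c(|\xi||A'|+|\xi|^2),\qquad\G\Sigma=2(\nn_\xi S)(\xi,\xi)+O(|A'|^2+|\xi|^2).$$
Also $\G\psi=-\ell'+\psi_r(Lr+2q)$. Combining these relations with \eqref{B} and \eqref{Q}, we obtain at $z$
\begin{equation}\label{GJ}
\G J_*=2a^2-2\ell'\Sigma+R_1+R_2+O\big(\sqrt t\,a^2+a|\xi|+|\xi|^2\big),
\end{equation}
where
$$R_1=4\psi\,(\nn_\xi S)(\xi,\xi),\qquad R_2=4\psi_r\,q\,\Sigma+4q^-\Hess_r(\xi,\xi).$$
We show that
\begin{equation}\label{Ri}
R_i\ge-\ell'\,(\si|\xi|^2-\Sigma)-c|\xi|^2,\qquad i=1,2.
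\end{equation}
By \eqref{Gl} and Young's inequality, $|R_1|\le\ell'(\si|\xi|^2-\Sigma)+ct^{3/2}|\xi|^4$. As $t^{3/2}|\xi|^2\le\Lambda$, this proves \eqref{Ri} for $i=1$.

If $q\ge0$, then $R_2\ge0$. Let $q<0$. Then $q^2\le2\si\ell|\xi|^2\le4\si\Lambda/t$. Since $\Sigma>0$, we have $S_0(\xi,\xi)\ge\Sigma$, and therefore
$$R_2\ge4|q|\big\{(1-\psi_r)\Sigma-c_0r|\xi|^2\big\}\ge-8c_0r\sqrt{\si\Lambda/t}\;|\xi|^2.$$
There are three cases.
\begin{itemize}
\item If $r\le2\sqrt t$, the second bound gives $R_2\ge-c|\xi|^2$.
\item If $\Sigma\le\si|\xi|^2/2$, the second bound and \eqref{r1} give $R_2\ge-\ell'\si|\xi|^2/2\ge-\ell'(\si|\xi|^2-\Sigma)$.
\item If $r>2\sqrt t$ and $\Sigma>\si|\xi|^2/2$, the first bound and \eqref{r1} give $R_2\ge0$.
\end{itemize}
This proves \eqref{Ri}. For small $t_0$, it follows from \eqref{GJ} that
$$\G J_*\ge a^2-(2\si\ell'+c)|\xi|^2.$$
Finally, $\nn_X(|\xi|^2-q^2)=2\<A'X,\xi\>+O(|\xi|^2)$ for unit vectors $X$. So for both choices of $J_*$ we have $|\nn J_*|\le(2+c\sqrt t)a|\xi|+c|\xi|^2$. For small $t_0$ this gives $|\nn J_*|^2\le10a^2|\xi|^2+c|\xi|^4$. Since $J_*\ge|\xi|^2$ at $z$, \eqref{Key} follows.

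\smallskip
(d) \emph{Conclusion.} Let $C=c_2+1$ and $H=\e^{-2\si\ell-Ct}J$, so that $|\xi|^2/\kappa\le H\le|\xi|^2$. Fix $T\le t_0$ and $0<m\le\Lambda_0T^{-3/2}$. Consider
$$F=\tfrac{10}9m^{1/10}H^{9/10}-\tfrac19m-I\qquad\text{on }[0,T]\times M.$$
By Young's inequality $F\le H-I$, with equality where $H=m$. In particular $F\le0$ at $t=0$.

Suppose that $F$ has a positive maximum, at $z=(t,x)$. There $\xi\ne0$ and $I\le\frac{10}9m^{1/10}|\xi|^{9/5}$. By \eqref{R} with $\vv=1$, either $|\xi|^2\le4c_1/t$ or $|\xi|^2\le4I$. In the latter case $|\xi|^2\le5^{10}m$. In both cases $|\xi|^2\le\Lambda t^{-3/2}$, so (c) applies.

Define $F_*$ like $F$, with $J_*$ in place of $J$. At $z$, \eqref{Key} gives
$$\G F_*=m^{1/10}H^{9/10}\Big(\frac{\G J_*}{J_*}-\frac{|\nn J_*|^2}{10J_*^2}+2\si\ell'+C\Big)>0.$$
This contradicts (MP), so $F\le0$. If $0<|\xi|^2<\Lambda_0T^{-3/2}$ at a point $(T,x)$, we take $m=H(T,x)$ and obtain $H\le I$ there. Together with (a), this completes the proof.
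\end{proof}

\begin{proof}[Proof of Theorem \ref{G2}]
Let $t\le1$, and now put $H=|\xi|^2/\varphi$. Theorem \ref{G1}, applied with $\max\{\si,0\}$, and (I) give
\begin{equation}\label{P1}
H\le(1+c\sqrt t)I\le c_3I
\end{equation}
with $c_3\ge1$. It remains to prove that $H\le(1+ct|\xi|)I$.

By the Feynman--Kac formula, $\pp_t\varphi=L\varphi+2K\varphi$, and $N\varphi=-2\si\varphi$ on $\pp M$. Choose a smooth $U$ with $NU=-2\si$. Then $\e^{-U}\varphi$ solves the Neumann problem for $L+2\nn U$ with a bounded potential and initial value $\e^{-U}$. By Duhamel's formula, (I) and (II), the field $b=\nn\log\varphi$ satisfies $|b|\le c$.

Put $E=2|A-\xi\otimes b|^2/\varphi$. We have $\G\varphi^{-1}=2(K-\<\xi,b\>+|b|^2)/\varphi$ and $\nn H=(2A\xi-|\xi|^2b)/\varphi$. So \eqref{C}, \eqref{B} and \eqref{N} imply
$$\G H\ge E-2\<\xi,b\>H\ge E-cH^{3/2},\qquad|\nn H|^2\le4HE+cH^2,\qquad NH|_{\pp M}\ge0.$$
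Let $\omega(t)=\e^{Bt}-1$ with $B>0$, and put
$$\Phi(t,H)=H(1+\omega\sqrt H)^{-1/4},\qquad\theta=\frac{\omega\sqrt H}{1+\omega\sqrt H}.$$
For $t,H>0$ a direct computation gives
$$\frac{H\Phi_H}\Phi=1-\frac\theta8,\qquad\frac{H^2\Phi_{HH}}\Phi\ge-\frac{3\theta}{16},\qquad-\frac{\Phi_t}\Phi=\frac{\theta\omega'}{4\omega}.$$
The function $\Phi(t,H)-I$ vanishes at $t=0$. Suppose that it has a positive maximum over $[0,1]\times M$. At the maximum point $H>0$, and \eqref{P1} gives $1+\omega\sqrt H\le c_3^4$, that is, $\sqrt H\le c_3^4\theta/\omega$. Hence, at that point,
$$\frac{\G\Phi}\Phi\ge\Big(\frac78-\frac34\Big)\frac EH-c\sqrt H-c\theta+\frac{\theta\omega'}{4\omega}\ge\frac\theta\omega\Big(\frac{B(1+\omega)}4-cc_3^4-c\omega\Big).$$
This is positive for $B>4cc_3^4$, contradicting (MP). Therefore $H\le(1+\omega\sqrt H)^{1/4}I\le(1+ct|\xi|)I$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

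For the converse implications we use Wang's asymptotic formulae as $t\to0$; see \cite[Sections 2 and 3]{W10} and \cite[Chapter 3]{Book}.
\begin{enumerate}
\item[(III)] For $\lambda\in\R$, $\E^x\e^{\lambda l_t}$ equals $1+o(t)$ if $x\notin\pp M$, and $1+2\lambda\sqrt{t/\pi}+o(\sqrt t)$ if $x\in\pp M$.
\item[(IV)] Let $g\in C^\infty(M)$ satisfy $Ng|_{\pp M}=0$, and let $v=\nn g(x)$. If $x\notin\pp M$, assume also that $\Hess_g(x)=0$. Then $|\nn P_tg|(x)\to|v|$ and, at $x$,
$$\frac{P_tg^2-(P_tg)^2}{2t}-|\nn P_tg|^2=\begin{cases}t\,(\Ric-\nn Z)(v,v)+o(t),&x\notin\pp M,\\[1mm]\frac{8\sqrt t}{3\sqrt\pi}\,\II(v,v)+o(\sqrt t),&x\in\pp M.\end{cases}$$
\end{enumerate}
Every $v\in T_xM$, tangent to $\pp M$ if $x\in\pp M$, arises from such a $g$.

In both theorems, $(1)\Rightarrow(2)$ was proved in Section 2. Steps (a)--(c) derive the remaining inequalities from (1), and steps (d) and (e) prove the converses.

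\smallskip
(a) \emph{Inequality} (ii). Applying (i) at time $s$ to $P_{t-s}f$, we get
\begin{equation}\label{Ent}
\Ent_t(f)=\int_0^tP_s\frac{|\nn P_{t-s}f|^2}{P_{t-s}f}\,\dd s\ge\tau(t)\frac{|\nn P_tf|^2}{P_tf}.
\end{equation}

(b) \emph{Inequality} (iii). We interpolate along a curve, as in \cite{W97}. By approximation we may assume that $Z$ is smooth and that $f^p=P_\delta f_0$, with $\delta>0$ and $\inf f_0>0$. Then $g_s=(P_{t-s}f^p)^{1/p}$ is smooth on $[0,t]\times M$, satisfies the Neumann condition, and solves
$$(L+\pp_s)g_s=-(p-1)|\nn g_s|^2/g_s.$$
Write $\rho=\rho(x,y)$. Let $\gamma:[0,t]\to M$ be a minimal curve from $y$ to $x$ with speed $|\dot\gamma_s|=\rho/(\kappa(s)\tau(t))$, and put $\Psi(s)=\log P_sg_s(\gamma_s)$. Let $\xi_s$ and $I_s$ be the quantities $\xi$ and $I$ at $(s,\gamma_s)$ for the initial value $g_s$. For almost every $s$, (i) gives
\begin{equation}\label{Psi}
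\Psi'(s)\le|\dot\gamma_s||\xi_s|-(p-1)I_s\le\frac{\kappa(s)|\dot\gamma_s|^2}{4(p-1)}.
\end{equation}
Hence $\Psi(t)-\Psi(0)\le\rho^2/(4(p-1)\tau(t))$, which is (iii).

\smallskip
(c) \emph{Inequality} \eqref{H}. We repeat (b) with $\kappa(s)=\varphi_s(x,y)$ and $t\le1$. By (I) and \eqref{F}, $|\dot\gamma_s|\le c\rho/t$ and $|\xi_s|^2\le cI_s$. Only those $s$ matter for which the middle term of \eqref{Psi} is positive. For them $|\xi_s|\le c|\dot\gamma_s|/(p-1)$, and so $s|\xi_s|\le c\rho/(p-1)$. Then \eqref{F} gives
$$|\xi_s|^2\le\Big(1+c\min\Big\{\sqrt t,\ \frac\rho{p-1}\Big\}\Big)\varphi_s(x,y)\,I_s.$$
Thus \eqref{Psi} holds with its right side multiplied by the factor in parentheses. Integration over $[0,t]$ yields \eqref{H}.

\smallskip
(d) \emph{Linearization.} Fix $y\in M$. Let $\tau(t)$ be $\int_0^t\varphi_s(y)^{-1}\dd s$ for Theorem \ref{T1}, and as in \eqref{kappa} for Theorem \ref{T2}. We show that each of the inequalities in these theorems implies
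\begin{equation}\label{RP}
P_tg^2-(P_tg)^2\ge2\tau(t)|\nn P_tg|^2\quad\text{at }y,\qquad t\in(0,1],\ g\in C^\infty(M).
\end{equation}
Take $f=1+\vv g$ and let $\vv\to0$. Then (ii) gives \eqref{RP} directly. Inequalities \eqref{F} and (i) give \eqref{L2}, with $\kappa(t)$ in place of $\varphi_t$ in the second case. This implies \eqref{RP}, because $P_tg^2-(P_tg)^2=2\int_0^tP_s|\nn P_{t-s}g|^2\dd s$.

Now assume \eqref{H} or (iii) for one $p$, and let $v=2(p-1)\tau(t)\nn P_tg(y)$. If $y\in\pp M$, this vector is tangent to $\pp M$. So there is a smooth curve $x_\vv$ in $M$ with $x_0=y$ and initial velocity $v$. Taylor's formula gives
$$p\log P_tf(x_\vv)-\log P_tf^p(y)=p\vv^2\Big\{\<v,\nn P_tg\>-\frac{p-1}2\big(P_tg^2-(P_tg)^2\big)\Big\}(y)+o(\vv^2).$$
The Harnack inequality bounds the left side by $p\vv^2|v|^2/(4(p-1)\tau(t))+o(\vv^2)$. Substituting the value of $v$, we obtain \eqref{RP}.

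\smallskip
(e) \emph{The lower bounds.} In Theorem \ref{T1}, (III) shows that
$$\frac{\tau(t)}t-1=\begin{cases}-Kt+o(t),&y\notin\pp M,\\[1mm]-\frac{8\si\sqrt t}{3\sqrt\pi}+o(\sqrt t),&y\in\pp M.\end{cases}$$
Comparing \eqref{RP} with (IV) gives \eqref{C}. In Theorem \ref{T2} the second expansion holds by \eqref{kappa}, and the same comparison gives $\II\ge-\si$. \qed

\section{Log-Sobolev inequality and sharpness}

Under \eqref{C}, Wang's log-Sobolev inequality \cite[Theorem 1.1 (4)]{W10} reads
$$\Ent_t(f)\le\E\bigg[\frac{|\nn f|^2}f(X_t)\int_0^t\e^{2\si(l_t-l_{t-s})+2Ks}\dd s\bigg].$$
At a boundary point the weight has mean $t+\frac{4\si}{3\sqrt\pi}t^{3/2}+o(t^{3/2})$. In view of Theorem \ref{T2}, one might expect that the weight can be replaced by this mean. That is false, although a deterministic coefficient $t+O(t^{3/2})$ is available.

\begin{thm}\label{LS}
If $\II\ge-\si$ with $\si\ge0$, then with $\kappa$ as in Theorem \ref{G1},
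$$\Ent_t(f)\le\bigg(\int_0^t\kappa(s)\,\dd s\bigg)P_t\frac{|\nn f|^2}f,\qquad t>0,\ 0<f\in C^1(M).$$
The coefficient is $t+\frac{8\si}{3\sqrt\pi}t^{3/2}+O(t^2)$ as $t\to0$. In general it cannot be replaced by $t+\frac{4\si}{3\sqrt\pi}t^{3/2}+o(t^{3/2})$, even at a boundary point.
\end{thm}

Both counterexamples below are cylinders $M=[0,r_*]\times(\R/2\pi\mathbb Z)$ with metric $\dd r^2+b(r)^{-1}\dd\theta^2$ and drift $Z=\frac{b'}{2b}\pp_r$. Here $r$ denotes the first coordinate. Then $L=\pp_r^2+b(r)\pp_\theta^2$, so $r(X_t)$ is a reflecting Brownian motion with generator $\pp_r^2$. Moreover, $\II=\frac{b'}{2b}$ at $r=0$, and $\II=-\frac{b'}{2b}$ at $r=r_*$. We write $B_t$ for a standard real Brownian motion.

\begin{proof}
The inequality follows from the identity in \eqref{Ent} and from (i) at time $t-s$.

For the last assertion take $r_*=1/4$ and $b=1-2r$, so that $\II\ge-1$. Start the process at $(0,0)$. Fix $\alpha,\beta>0$, define $\lambda>0$ by $2\lambda^2t^{3/2}=\alpha$, and let
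$$f=\exp\big[\lambda\zeta(\theta)+\beta r/\sqrt t\,\big],$$
where $\zeta$ is smooth and periodic, and $\zeta(\theta)=\theta$ for $|\theta|\le1$. Put
$$R=\sqrt2\,|B_1|,\qquad Y=\sqrt2\int_0^1|B_s|\,\dd s,\qquad\Gamma(\alpha,\beta)=\log\E\e^{\beta R-\alpha Y}.$$
Given the radial path $(r_s)$, the lifted angle $\theta_t$ is centered Gaussian with variance $2\int_0^t(1-2r_s)\dd s$.

The event that $\max_{s\le t}r_s=r_*$ or $|\theta_t|>1$ has probability $O(\e^{-c/t})$, while all the integrands below have $L^2$ norm $\exp[O(t^{-3/4})]$. By the Schwarz inequality we may therefore replace $\zeta(\theta_t)$ by $\theta_t$, integrate out $\theta_t$, and then replace $r_s$ by $\sqrt2|B_s|$, with errors $O(\e^{-c'/t})$. Up to such errors, Brownian scaling gives
\begin{align*}
\log P_tf&=\lambda^2t+\Gamma,\\
\Ent_t(f)/P_tf&=\lambda^2t+2\alpha\Gamma_\alpha+\beta\Gamma_\beta-\Gamma,\\
tI&=\lambda^2t-\alpha\Gamma_\beta+\beta^2,
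\end{align*}
where $I=P_t(|\nn f|^2/f)/P_tf$ as before. In particular $t^{3/2}I\to\alpha/2$. So a log-Sobolev inequality with coefficient $t+c_*t^{3/2}+o(t^{3/2})$ forces
\begin{equation}\label{Theta}
\Theta:=2\alpha\Gamma_\alpha+(\alpha+\beta)\Gamma_\beta-\Gamma-\beta^2\le c_*\alpha/2.
\end{equation}
We have $\E R=2/\sqrt\pi$, $\E Y=4/(3\sqrt\pi)$ and $\E R^2=2$. Integrating
$$\E|B_sB_1|=\tfrac2\pi\big(\sqrt{s(1-s)}+s\arcsin\sqrt s\,\big)$$
over $[0,1]$ gives $\E[RY]=9/8$. By scaling, $\E Y^2=\frac23\E[RY]=3/4$. Expanding $\Gamma$ to second order, we find
$$\Theta=\frac{2\alpha}{3\sqrt\pi}+\Big(\frac4{3\pi}-\frac14\Big)\alpha\beta-\frac2\pi\beta^2+O\big((\alpha+\beta)^3\big).$$
For $\beta=\alpha/10$ the quadratic part exceeds $\alpha^2/100$. Taking $\alpha$ small, we conclude from \eqref{Theta} that $c_*>4/(3\sqrt\pi)$.
\end{proof}

\begin{exa}\label{E}
The correction factor in \eqref{H} cannot be omitted, and the order $\sqrt t$ in it cannot be improved. Take $r_*=1$ and $b=\e^{2r(1-r)}$. Then \eqref{C} holds with $\si=-1$ and some $K$. For small $t$ let
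$$y=(\sqrt t,0),\quad x=(2\sqrt t,0),\quad\lambda=t^{-3/4},\quad p=1+\tfrac12t^{1/4},\quad f=\e^{\lambda r}.$$
Starting from $r=z$, the variable $r(X_t)$ is obtained by folding $W=z+\sqrt2B_t$ into $[0,1]$. So it is at most $|W|$, and it is at least $W$ on $\{W\le1\}$. For $z\in[\sqrt t,2\sqrt t]$ and $\lambda'\in[\lambda,2\lambda]$ this gives
$$\log P_t\e^{\lambda'r}(z,0)=\lambda'z+\lambda'^2t+O(\exp[-t^{-1/4}]).$$
Since $\rho(x,y)=\sqrt t=2(p-1)\lambda t$, it follows that
$$p\log P_tf(x)-\log P_tf^p(y)=\frac{p\,\rho(x,y)^2}{4(p-1)t}\,(1+o(t)).$$
On the other hand, from every point of the segment joining $x$ and $y$, the probability that $l_{t/2}\ge\sqrt t$ is bounded below by a positive constant. Hence $\int_0^t\varphi_s(x,y)^{-1}\dd s\ge t(1+c\sqrt t)$ for some $c>0$ and all small $t$. The correction factor must therefore be at least $1+c\sqrt t/2$.
\end{exa}

We have not determined the best coefficient of $t^{3/2}$ in Theorem \ref{LS}. We also do not know whether the correction factor in \eqref{H} is needed when $\si>0$.

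\begin{thebibliography}{99}

\bibitem{CFM} J.-B. Casteras, M. Flaim and L. Monsaingeon, \emph{Entropy and Fisher information in non-convex domains: one chain to rule them all,} arXiv:2512.05826.

\bibitem{Chen} R. Chen, \emph{Neumann eigenvalue estimate on a compact Riemannian manifold,} Proc. Amer. Math. Soc. 108(1990), 961--970.

\bibitem{CTT} L.-J. Cheng, A. Thalmaier and J. Thompson, \emph{Functional inequalities on manifolds with non-convex boundary,} Sci. China Math. 61(2018), 1421--1436; arXiv:1711.04307.

\bibitem{Hsu} E. P. Hsu, \emph{Multiplicative functional for the heat equation on manifolds with boundary,} Michigan Math. J. 50(2002), 351--367.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator,} Acta Math. 156(1986), 153--201.

\bibitem{RO} X. Ramos Oliv\'e, \emph{Neumann Li--Yau gradient estimate under integral Ricci curvature bounds,} Proc. Amer. Math. Soc. 147(2019), 411--426.

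\bibitem{St} K.-T. Sturm, \emph{Gradient and transport estimates for heat flow on nonconvex domains,} arXiv:2502.01915.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds,} Probab. Theory Related Fields 109(1997), 417--424.

\bibitem{W04} F.-Y. Wang, \emph{Equivalence of dimension-free Harnack inequality and curvature condition,} Integral Equations Operator Theory 48(2004), 547--552.

\bibitem{W10} F.-Y. Wang, \emph{Semigroup properties for the second fundamental form,} Doc. Math. 15(2010), 527--543; arXiv:0908.2890.

\bibitem{W10b} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications,} J. Math. Pures Appl. 94(2010), 304--321; arXiv:0908.2888.

\bibitem{W11} F.-Y. Wang, \emph{Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds,} Ann. Probab. 39(2011), 1449--1467.

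\bibitem{Book} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds,} World Scientific, 2014.

\bibitem{JW} J. Wang, \emph{Global heat kernel estimates,} Pacific J. Math. 178(1997), 377--398.

\end{thebibliography}
\end{document}
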